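\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\Nc}{{\mathscr N}}
\newcommand{\Fc}{{\mathscr F}}
\newcommand{\Vc}{{\mathscr V}}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Ut}{\widetilde U}
\newcommand{\alt}{\widetilde\alpha}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\un}{{\rm un}}
\newcommand{\RHom}{{\mathbf R}{\rm Hom}}
\newcommand{\RG}{{\mathbf R}\Gamma}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip\noindent\ignorespaces}
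\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large Hirzebruch--Milnor classes and minimal exponents of hypersurfaces}
\smallskip
\centerline{\large via logarithmic Akizuki--Nakano vanishing}
\bigskip

\begin{quote}\small
{\bf Abstract.} Maxim, Saito and Yang showed that the Hirzebruch--Milnor classes of a hypersurface with projective singular locus determine its minimal exponent, and hence detect higher du~Bois and higher rational singularities. Their proof rests on the filtered self-duality of vanishing cycles in the theory of Hodge modules. We replace this theory by the logarithmic Akizuki--Nakano vanishing theorem, applied to a Koszul complex on a log resolution. The known description of the two kinds of singularities by the minimal exponent serves, as before, only to translate the result.
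\end{quote}

\sect{Introduction}
Let $X$ be a reduced hypersurface in a smooth complex algebraic variety $Y$ of dimension $n$, and put $\Sigma={\rm Sing}\,X$. The {\it minimal exponent} $\alt_{X,x}$ at $x\in\Sigma$ is the smallest root of $b_{f,x}(-s)/(1-s)$, where $b_{f,x}$ is the Bernstein--Sato polynomial of a local equation. Put $\alt_{X,x}=\infty$ for $x\notin\Sigma$, and $\alt_X=\min_x\alt_{X,x}$. For $k\in\N$ it is known that
\begin{equation}\tag{1}
X\text{ is $k$-du Bois}\iff\alt_X\ge k+1,\qquad X\text{ is $k$-rational}\iff\alt_X>k+1,
\end{equation}
see \cite{MOPW}, \cite{JKSY}, \cite[Appendix]{FL}, \cite{MP3}.

In \cite{MSY} one attaches to $X$ the normalized and unnormalized {\it Hirzebruch--Milnor classes}
$$M_y(X)=\sum_\la M_y^{\{\la\}}(X),\qquad M^\un_y(X)=\sum_\la M_y^{\un\{\la\}}(X)\qquad\text{in }H^{\rm BM}_{2\bullet}(\Sigma,\Q)[y],$$
where $\la$ runs over the roots of unity, see 1.2. A superscript $(p)$ denotes the coefficient of $y^p$, and a subscript $2d$ the part of homological degree $2d$. The two classes are related by
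\begin{equation}\tag{2}
M_y^{\un\{\la\}}(X)_{2d}=(1+y)^dM_y^{\{\la\}}(X)_{2d}.
\end{equation}
Write $\la=e^{2\pi i\ell(\la)}$ with $\ell(\la)\in[0,1)$. Let $\Vt$ be the microlocal $V$-filtration on $\OO_Y$, and let $\alt_X^{\{\la\}}$ be the least $\ga$ with $e^{-2\pi i\ga}=\la$ and $\Gr^\ga_{\Vt}\OO_Y\ne0$ (or $\infty$ if there is none). We give a new proof of the following results of Maxim, Saito and Yang.

\hd{Theorem 1} (\cite[Thms.\,1, 2]{MSY}){\bf.} {\it If $X$ is $k$-du~Bois, then
\begin{equation}\tag{3}
M_y(X)^{(p)}=0\quad(p\le k).
\end{equation}
If $X$ is $k$-rational, then
\begin{gather}
M_y(X)^{(p)}=0\quad(p\le k),\qquad M_y^{\{1\}}(X)^{(k+1)}=0,\tag{4}\\
M_y^\un(X)^{(p)}=0\quad(p\ge n-1-k).\tag{5}
\end{gather}
When $\Sigma$ is projective, {\rm(3)} implies that $X$ is $k$-du~Bois, and each of {\rm(4)}, {\rm(5)} implies that $X$ is $k$-rational. In {\rm(3)} and {\rm(4)} one may use the unnormalized classes instead.}

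\hd{Theorem 2} (\cite[Thms.\,3, 4]{MSY}){\bf.} {\it Let $\al\in\Q$.

{\rm(i)} If $\la=e^{2\pi i\al}$ and $\al<\alt_X^{\{\la^{-1}\}}$, then $M_y^{\{\la\}}(X)^{(p)}=0$ for all $p$ with $p+\ell(\la)\le\al$.

{\rm(ii)} If $\al<\alt_X$, then $M_y^{\{\la\}}(X)^{(p)}=0$ for all $p$ and $\la$ with $p+\ell(\la)\le\al$.

\noindent Both implications are equivalences when $\Sigma$ is projective. The same statements hold for the unnormalized classes.}

\hd{Theorem 3} (cf.\ \cite[Thm.\,5]{MSY}){\bf.} {\it Suppose that $\Sigma\ne\emptyset$ is closed in a projective variety $P$. Write $\alt_X=p+\ell(\la)$ and $r=\lceil\alt_X\rceil$. Let $\delta,\delta',\delta''$ be the dimensions of the loci where $\alt_{X,x}=\alt_X$, $\alt_{X,x}<p+1$, $\alt_{X,x}\le r$ respectively. Then the three classes
$$M_y^{\{\la\}}(X)^{(p)}_{2\delta},\qquad M_y(X)^{(p)}_{2\delta'},\qquad M_y^\un(X)^{(n-r)}_{2\delta''}$$
have nonzero images in $H_{2\bullet}(P,\Q)$.}

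\hd{Remark 1.} In \cite[Thm.\,5]{MSY}, where $P=X$, the degree $2\delta$ is also used for the classes summed over $\la$. For these we prove the statement only in the degrees $2\delta'$, $2\delta''$. The example in 2.3 shows that some such adjustment is necessary.

\medskip
The classes are built from coherent sheaves $\Nc^\ga$ ($\ga\in\Q$) which are locally isomorphic to $\Gr_{\Vt}^\ga\OO_Y$. Put
$$\mu_\ga=(-1)^{p+1}M_y^{\un\{\la\}}(X)^{(p)}\qquad\text{for }\ga=p+\ell(\la).$$
If a coherent sheaf $\Fc$ has support of dimension $\le d$ contained in $\Sigma$, let $[\Fc]_d\in H^{\rm BM}_{2d}(\Sigma,\Q)$ be the class of its $d$-dimensional cycle. The three theorems are read off from the following.

\hd{Proposition 1.} {\it Assume $\Nc^{\ga-i}=0$ for all integers $i\ge1$. For any $d\ge\dim{\rm supp}\,\Nc^\ga$,
$$(\mu_\ga)_{2d}=(-1)^{n-d}[\Nc^\ga]_d,\qquad(\mu_{n-\ga})_{2d}=(-1)^n[\Nc^\ga]_d.$$
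In particular $\mu_\ga=\mu_{n-\ga}=0$ if also $\Nc^\ga=0$.}

\medskip
The second formula is immediate from the definitions, while the first needs a duality. On a small affine open set $U={\rm Spec}\,R$, the sum $N=\bigoplus_\ga\Gamma(U,\Nc^\ga)$ is a $\Q$-graded module over $S=R[\xi_1,\dots,\xi_n,s]$, whose variables have degree one. We write $S(a)_j=S_{a+j}$.

\hd{Proposition 2.} {\it There is a graded isomorphism $\RHom_S(N,S(-n-1))[n+1]\cong N$.}

\medskip
This is a graded form of Saito's self-duality of vanishing cycles \cite{Sa1}, \cite{Sa2}, and it contains the difficulty of the theorems. In \cite{MSY} the self-duality is quoted from the theory of Hodge modules, together with its compatibility with the filtered de Rham functor. The earlier papers \cite{MSS}, \cite{MY} and the extension to local complete intersections \cite{DMO} also work within that theory.

Our simplification is a short direct proof of Proposition~2. We take the Koszul complex of the logarithmic form $s\,df/f-\sum\xi_i\,dx_i$ on a log resolution. Its direct image has no cohomology in positive degrees by Akizuki--Nakano vanishing. It has none in negative degrees because its Grothendieck dual is a complex of the same kind. This gives strictness, the Cohen--Macaulay property and self-duality at once.

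Besides resolution of singularities, coherent duality and the basic properties of $V$-filtrations, we quote the vanishing theorem in 1.3, the formula (1.1.3) for the minimal exponent, and the leading term (1.2.2) of the Todd class. None of these needs Hodge modules. The published proofs of (1) do use them, but (1) enters only to express Theorem~1 in terms of $\alt_X$.

\hd{Remark 2.} The idea of combining duality with positivity of the first nonzero graded piece comes from \cite{MSS}, \cite{MSY}. Variants of the complexes $C_\al$ in 1.4 appear in \cite{MP1}, \cite{Ch}, \cite{CM}. In \cite{MP1} and \cite{CM} their direct images are controlled by Saito's strictness theorem, from which \cite[Cor.\,8.3]{MP1} deduces the vanishing (1.3.1); we argue in the opposite direction. Direct images of $\D[s]$-modules from a resolution, and the conormal estimate in 1.3, go back to Kashiwara \cite{Ka}. A duality between the $\D[s]$-modules $V^\al$, with the same reflection of the index as in Lemma~1.3, is proved by Davis and Yang \cite{DY}.

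\medskip
Section 1 recalls the definitions and proves Proposition~2. Section 2 deduces Proposition~1 and the theorems.

\sect{1. Hirzebruch--Milnor classes and duality}
We first fix notation, and then compute the graded $V$-filtration on a log resolution.

\hd{1.1. $V$-filtrations.} Let $U={\rm Spec}\,R\subset Y$ be connected, with \'etale coordinates $x_1,\dots,x_n$ and an equation $f$ of $X$. Put $f_i=\dd_if$ and $\D=\Gamma(U,\D_U)$. The direct image of $\OO_U$ by the graph of $f$ is
$$B=R[\dd_t]f^s\ \subset\ B[1/f]=R[1/f][s]f^s,$$
where $s=-\dd_tt$ and $t\cdot h(s)f^s=h(s+1)f^{s+1}$. Let $F$ be the filtration by the degree in $\dd_t$, or equivalently in $s$. Denote the symbols of $\dd_t,\dd_i,s$ by $\tau,\xi_i,s$. Then $S=R[\xi,s]$ acts on $\Gr^FB[1/f]=R[1/f][\tau]$ by
$$\xi_i\mapsto-f_i\tau,\qquad s\mapsto-f\tau.$$

The Kashiwara--Malgrange filtration $V$ on $B$ or $B[1/f]$ is the unique exhaustive decreasing filtration, indexed discretely and left continuously by $\Q$, with the following properties: each $V^\al$ is a finitely generated $\D\langle s,t\rangle$-module; $tV^\al\subset V^{\al+1}$, with equality for $\al>0$; $\dd_tV^\al\subset V^{\al-1}$; and $s+\al$ is nilpotent on $\Gr_V^\al$. One has $V^\al B=V^\al(B[1/f])$ for $\al>0$, and $f^s\in V^{>0}B$. See \cite{CDM} or \cite[3.1]{Sa1}, and \cite{Ka}.

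Written in terms of $B$, the definition of the microlocal $V$-filtration \cite{Sa3}, \cite{Sa4} says that $\Vt^\ga R=R$ for $\ga\le0$, and
$$\Gr^F_pV^\al B=(\Vt^{p+\al}R)\,\tau^p\qquad(p\in\N,\ 0<\al\le1).$$
Since $B=Rf^s\oplus\dd_tB$ and $\dd_t$ is injective on $\Gr_V^\al$ for $\al\ne1$, we have
\begin{equation}\tag{1.1.1}
V^0B=Rf^s\oplus\dd_tV^1B.
\end{equation}
Hence the preceding formula holds for $\al=0$ too, and
\begin{equation}\tag{1.1.2}
\Gr_p^F\Gr_V^\al B\cong\Gr_{\Vt}^{p+\al}R\qquad(p\in\Z,\ 0\le\al<1).
\end{equation}
We use Saito's formula (\cite[(1.3.8)]{Sa4}, see also \cite[\S6]{MP2}), in which $\min\emptyset=\infty$:
\begin{equation}\tag{1.1.3}
\alt_{X,x}=\min\{\ga\mid(\Gr_{\Vt}^\ga\OO_Y)_x\ne0\}.
\end{equation}

\hd{1.2. The classes.} Let $Z$ be the total space of $\OO_Y(X)$, and $\mathscr B$ the $\D$-module direct image of $\OO_Y$ by the canonical section. Over $U$ it is $B$, and the filtrations $F$, $V$ are globally defined. Put
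$$\Nc^{p+\al}=\Gr^F_p\Gr_V^\al\mathscr B\qquad(p\in\Z,\ 0\le\al<1).$$
By (1.1.2) and (1.1.3), these are coherent $\OO_Y$-modules supported in $\Sigma$, and $\Nc^\ga=0$ for $\ga\le0$. The $\C^*$-invariant vector fields on $Z$ form a vector bundle $\A$ on $Y$, with
$$0\to\OO_Y\theta\to\A\to T_Y\to0,$$
where $\theta$ is the Euler field. Their symbols make $\Nc=\bigoplus_\ga\Nc^\ga$ a graded module over ${\rm Sym}\,\A$. Over $U$ this is the $S$-module $N$, and $\theta$ acts as $-s$.

The vanishing cycle module $\Vc^{\{\la\}}$ of \cite{MSY} is $\Gr_V^\al\mathscr B$, where $\la=e^{-2\pi i\al}$ and $0\le\al<1$, with $F$ indexed so that $\Gr^F_q\Vc^{\{\la\}}=\Nc^{q-\ell(\la)}$. The definition given there is
$$M_y^{\un\{\la\}}(X)^{(p)}=(-1)^{p+n-1}\sum_k td_*\bigl[\Gr_F^p{\rm DR}_Y(\Gr_k^W\Vc^{\{\la\}})\bigr].$$
Here $td_*:K_0(\Sigma)\to H^{\rm BM}_{2\bullet}(\Sigma,\Q)$ is the Todd class transformation, $W$ is the monodromy filtration, and $\Gr_F^p{\rm DR}_Y$ has the term $\Om_Y^j\otimes\Gr^F_{j-p}$ in degree $j-n$. The class of a complex is the alternating sum of the classes of its terms. So $W$ drops out, and
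\begin{equation}\tag{1.2.1}
\mu_\ga=\sum_{j=0}^n(-1)^j\,td_*[\Om_Y^j\otimes\Nc^{j-\ga}].
\end{equation}
Only finitely many $\mu_\ga$ are nonzero. Indeed, $\theta$ is nilpotent on $\Nc$, each $\theta^k\Nc/\theta^{k+1}\Nc$ is finitely generated over ${\rm Sym}\,T_Y$, and the Koszul complex of such a module is exact in all but finitely many internal degrees.

About $td_*$ we need only that
\begin{equation}\tag{1.2.2}
td_*[\Fc]_{2d}=[\Fc]_d\qquad\text{if }d\ge\dim{\rm supp}\,\Fc,
\end{equation}
see \cite[Thm.\,18.3\,(5) and Ex.\,18.3.11]{Fu}.

\hd{1.3. A Koszul complex on a log resolution.} Let $\pi:\Ut\to U$ be a log resolution of $f$ obtained by blowing up centers over $X$. Write $D={\rm div}(f\circ\pi)=\sum m_iE_i$ and $E=\sum E_i$. Let $1/\ep$ be a common multiple of the $m_i$. From here to the end of Section~1 we take $\al\in\ep\Z$. Put
$$\Om^j_\al=\Om^j_{\Ut}(\log E)(-\lceil\al D\rceil).$$

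The logarithmic Akizuki--Nakano theorem states that
$$R^q\pi_*\bigl(\Om^j_{\Ut}(\log E)(\lceil A\rceil-E)\bigr)=0\qquad(j+q>n)$$
for any $\pi$-ample $\Q$-divisor $A$ whose fractional part is supported in $E$. See \cite[\S2.1]{AMPW}, where it is proved by a covering argument and again by the method of Deligne--Illusie; it also follows from \cite[Thm.\,6.2]{EV}. Choose a $\pi$-ample divisor $H$ supported in $E$, and take $A=(c-\al)D+c'H$ with rational $0<c'\ll c\ll1$. Then $\lceil A\rceil-E=-\lceil\al D\rceil$, so
\begin{equation}\tag{1.3.1}
H^q(\Ut,\Om_\al^j)=0\qquad(j+q>n).
\end{equation}

Consider the section
$$\sigma=s\,\frac{df}f-\sum_i\xi_i\,dx_i\qquad\text{of }\ \Om^1_{\Ut}(\log E)\otimes_RS.$$
Let $K_\al$ be the complex with $\Om_\al^j\otimes_RS(j-n)$ in degree $j-n$ and differential $\sigma\wedge$. Put
$$G_\al=\RG(\Ut,K_\al).$$
This is a complex of graded $S$-modules with finitely generated cohomology. Outside $X$, the complex $K_\al$ is the Koszul complex of the regular sequence $sf_i/f-\xi_i$. Hence $G_\al[1/f]=R[1/f][\tau]$, with the $S$-module structure of 1.1. For a complex $G$ of graded $S$-modules, put
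$$G^\dagger=\RHom_S(G,S(-n-1))[n].$$

\hd{Lemma 1.3.} {\it Each $G_\al$ is a module (it has cohomology only in degree $0$), the localization map $G_\al\to R[1/f][\tau]$ is injective, and $G_\al^\dagger\cong G_{1+\ep-\al}(-1)$.}

\pf (a) {\it Vanishing.} By (1.3.1), $H^i(G_\al)=0$ for $i>0$.

(b) {\it Duality.} We have $\lceil\al D\rceil+\lceil(1+\ep-\al)D\rceil=D+E$, because $\lceil a/b\rceil+\lceil(1-a)/b\rceil=1$ for integers $a$ and $b>0$. Therefore $(\eta,\eta')\mapsto\pm\eta\wedge\eta'/f$, with signs depending only on the degree, is a perfect pairing of complexes
$$K_\al\otimes K_{1+\ep-\al}\to\omega_{\Ut}\otimes_RS(-n)[n].$$
Trivialize $\omega_U$ by $dx=dx_1\wedge\dots\wedge dx_n$. Grothendieck duality for $\pi$ then gives $G_\al^\dagger\cong G_{1+\ep-\al}(-1)$.

(c) {\it Support.} The support of $G_\al$ in ${\rm Spec}\,S=T^*U\times\C$ lies in the image of the zero locus of $\sigma$. Its part over $U\setminus X$ has dimension $n+1$. We claim that its part over $X$ has dimension $\le n$.

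By generic smoothness, $E$ is a finite union of smooth locally closed subsets $T$, each contained in a stratum of the normal crossing divisor $E$ and mapped submersively onto a smooth subvariety $\pi(T)$. Suppose $\sigma$ vanishes at $(z,\xi,s)$ with $z\in T$. The residue along a component $E_i\ni z$ gives $m_is=0$. So $\pi^*\xi$ vanishes at $z$ as a logarithmic form, and hence on the tangent space of $T$. Thus $s=0$ and $\xi$ lies in the conormal bundle of $\pi(T)$, which has dimension $n$. This proves the claim.

By (c), the cohomology of $G_\al$ is supported in codimension $\ge n$. Since ${\rm Ext}^i_S(M,S)=0$ for $i<{\rm codim}\,M$, (a) implies that $G_\al^\dagger$ has no cohomology in negative degrees. This holds for every $\al$, so (a) and (b) show that all $G_\al$ and $G_\al^\dagger$ are modules. In other words ${\rm Ext}_S^i(G_\al,S)=0$ for $i\ne n$. Hence $G_\al$ is Cohen--Macaulay and its associated primes have height $n$. By (c) none of them contains $f$, which gives the injectivity.\qed

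\hd{1.4. Comparison with the $V$-filtration.} We now regard $G_\al$ as a submodule of $\Gr^FB[1/f]$.

\hd{Lemma 1.4.} {\it We have $G_\al=\Gr^FV^\al B$ for $\al>0$, and $V$ jumps only on $\ep\Z$.}

\pf Let $C_\al$ be the complex with $\Om_\al^j[\xi,s]$ in degree $j-n$ and differential $\nabla=d+\sigma\wedge$. Identify its terms with $\D[s]\otimes_R\Om_\al^j$ by $\xi^\nu\eta\leftrightarrow\dd^\nu\otimes\eta$. Then
$$\nabla(P\otimes\eta)=P\otimes\Bigl(d\eta+s\,\frac{df}f\wedge\eta\Bigr)-\sum_iP\dd_i\otimes dx_i\wedge\eta,$$
so $C_\al$ is a complex of left $\D[s]$-modules. Over $U\setminus X$, the map $P\otimes h\,dx\mapsto P(hf^s)$ kills the image of $\nabla$. It therefore defines a $\D[s]$-linear map
$$L^\al:=H^0(\Ut,C_\al)\to B[1/f].$$

Let $F_pC_\al$ consist, in degree $j-n$, of the polynomials in $\xi,s$ of degree $\le p+j-n$. Then $F_{-1}C_\al=0$ and $\Gr^FC_\al=K_\al$. By Lemma~1.3 and induction on $p$, each $\RG(\Ut,F_pC_\al)$ is concentrated in degree $0$, and these groups form an exhaustive filtration of $L^\al$ with $\Gr^FL^\al=G_\al$. The map $L^\al\to B[1/f]$ is filtered, and its associated graded is the injection of Lemma~1.3. Thus $L^\al$ is a finitely generated $\D[s]$-submodule of $B[1/f]$, and its filtration is the induced one.

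It remains to see that the decreasing filtration $L$, extended left continuously to $\Q$, has the properties that characterize $V$. The isomorphism $C_\al\to C_{\al+1}$ given by $P(s)\otimes\eta\mapsto P(s+1)\otimes f\eta$ shows that $tL^\al=L^{\al+1}$. As $\dd_t=-st^{-1}$, we get $\dd_tL^\al\subset L^{\al-1}$. The form $dx$ is a section of $\Om^n_\ep=\omega_{\Ut}$, so $f^{s-k}\in L^{\ep-k}$ for all $k$, and $L$ is exhaustive.

Finally, $\lceil(\al+\ep)D\rceil-\lceil\al D\rceil$ is the sum of the $E_i$ with $\al m_i\in\Z$. Adding these one at a time, we filter $C_\al/C_{\al+\ep}$ with quotients of the form
$$\bigl(\Om^\bullet_{\Ut}(\log E)(-\Delta)\otimes\OO_{E_i}\bigr)[\xi,s],$$
where $\Delta$ is supported in $E$ and has coefficient $\al m_i$ along $E_i$. In coordinates adapted to $E$ with $E_i=\{z_1=0\}$, let $\iota$ be the contraction with $v=z_1\dd_{z_1}$. On the above quotient $\iota$ is the residue along $E_i$, so it is globally defined. Cartan's formula gives there
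$$\nabla\iota+\iota\nabla={\rm Lie}_v+\sigma(v)=m_i\al+m_is.$$
Hence $s+\al$ is nilpotent on $H^0(\Ut,C_\al/C_{\al+\ep})=L^\al/L^{\al+\ep}$. So $L=V$ on $B[1/f]$.\qed

\hd{1.5. Proof of Proposition 2.} Put $Q=R[1/f][\tau,\tau^{-1}]$. Call a finitely generated graded $S$-submodule $G\subset Q$ a {\it lattice} if $G[1/fs]=Q$ and $G^\dagger$ is a module. Then $G^\dagger$ is Cohen--Macaulay with the same irreducible support as $G$. So it embeds in $G^\dagger[1/fs]$, which does not depend on $G$. Outside $X$ the pairing in 1.3\,(b) does not depend on $\al$. Followed by $\tau:Q(-1)\cong Q$, it gives one identification of this localization with $Q$, for which
$$G_\al^\dagger=\tau G_{1+\ep-\al}\qquad\text{for all }\al.$$
Since $\tau$ acts as the element $-s/f$ of $S[1/fs]$, we have $(\tau G)^\dagger=\tau^{-1}G^\dagger$. For lattices $G\subset G'$, the long exact sequence of Ext gives
$$(G'/G)^\dagger[1]=G^\dagger/G'^\dagger.$$

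Let $N_\al$ be the part of $N$ with degrees in $\al+\Z$. For $0<\al<1$, Lemma~1.4 gives $N_\al=(G_\al/G_{\al+\ep})(-\al)$, and so
$$N_\al^\dagger[1]=(\tau G_{1-\al}/\tau G_{1-\al+\ep})(\al)\cong N_{1-\al}.$$

For $\al=0$, write $G_\ep=R\oplus G_+$, where $G_+$ is the part of positive degree. By (1.1.1),
$$N_0=(R\oplus\tau G_1)/G_\ep=\tau G_1/G_+.$$
The quotient $G_\ep/G_+$ is $R=S/(\xi,s)$, and its Koszul resolution gives
\begin{equation}\tag{1.5.1}
R^\dagger[1]=R.
\end{equation}
Hence $G_+$ is a lattice, and $G_+^\dagger$ agrees with $G_\ep^\dagger=\tau G_1$ outside degree $0$. That is, $G_+^\dagger=J\oplus\tau G_1$ with $J\subset R[1/f]$. We have $J\supset R$, because $G_+^\dagger\supset(\tau G_1)^\dagger=G_\ep$. On the other hand, applying $s$ and $\xi_i$ gives $fJ\subset R$ and $f_iJ\subset R$. So the elements of $J$ are regular outside $\Sigma$, which has codimension $\ge2$. Therefore $J=R$, and
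$$N_0^\dagger[1]=G_+^\dagger/(\tau G_1)^\dagger=(R\oplus\tau G_1)/G_\ep=N_0.$$
Summing over $\al$, we get $N^\dagger[1]\cong N$.\qed

\sect{2. Proofs of the theorems}
We derive Proposition~1 from Proposition~2 by means of a Koszul complex on $Y$, and then take degrees of effective cycles.

\hd{2.1. Proof of Proposition 1.} By (1.2.1) and the hypothesis, $\mu_{n-\ga}=(-1)^ntd_*[\omega_Y\otimes\Nc^\ga]$. So the second formula follows from (1.2.2).

For the first, let ${\mathscr K}_\ga$ be the Koszul complex of the ${\rm Sym}\,\A$-module $\Nc$ which has $\bigwedge^j\!\A^\vee\otimes\Nc^{j-\ga}$ in degree $j$. Since $[\bigwedge^j\!\A^\vee]=[\Om_Y^j]+[\Om_Y^{j-1}]$, we have
\begin{equation}\tag{2.1.1}
td_*[{\mathscr K}_\ga]=\mu_\ga-\mu_{\ga-1}.
\end{equation}
Over $U$, this complex is the part of internal degree $-\ga$ of $\RHom_S(R,N)$. By Proposition~2 and (1.5.1),
$$\RHom_S(R,N)\cong\RHom_S(R,N^\dagger[1])\cong\RHom_S(N,R^\dagger[1])=\RHom_S(N,R).$$
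Only the summand $\bigoplus_{i\in\Z}N^{\ga+i}$ of $N$ contributes to the degree $-\ga$ part of the last complex. By hypothesis this summand has a graded free resolution with all generators in degrees $\ge\ga$. The generators of degree $\ga$ form a free $R$-resolution of $N^\ga$. Hence
\begin{equation}\tag{2.1.2}
\Gamma(U,{\mathscr K}_\ga)\cong\RHom_R(N^\ga,R).
\end{equation}

The same argument applies to $\ga-i$ for $i\ge1$, and shows that ${\mathscr K}_{\ga-i}$ is exact. As $\mu_{\ga-i}=0$ for $i\gg0$, (2.1.1) gives $\mu_\ga=td_*[{\mathscr K}_\ga]$. By (2.1.2), the cohomology of ${\mathscr K}_\ga$ is supported in ${\rm supp}\,\Nc^\ga$. At the generic point of a $d$-dimensional component of this support, $\Nc^\ga$ has finite length over a regular local ring of dimension $n-d$. Its only nonzero Ext into that ring is ${\rm Ext}^{n-d}$, which has the same length. Now apply (1.2.2).\qed

\hd{2.2. Proofs of Theorems 1, 2 and 3.} By (2), the normalized and unnormalized classes have the same lowest nonzero term in $y$, both for each $\la$ and for the sum over $\la$. So it suffices to treat the unnormalized ones. Note that
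\begin{equation}\tag{2.2.1}
M_y^\un(X)^{(p)}=\pm\sum_{p\le\ga<p+1}\mu_\ga,\qquad M_y^\un(X)^{(n-r)}=\pm\sum_{r-1<\ga\le r}\mu_{n-\ga}\qquad(p,r\in\Z).
\end{equation}

{\it Vanishing.} By Proposition~1, $\mu_\ga=\mu_{n-\ga}=0$ whenever $\ga<\alt_X^{\{\la^{-1}\}}$ with $\la=e^{2\pi i\ga}$. By (1.1.3) this includes all $\ga<\alt_X$. Together with (1) and (2.2.1), this gives the direct implications in Theorems~1 and 2.

{\it Nonvanishing.} Suppose $\Sigma$ is closed in a projective variety $P$. Let $I$ be a bounded set of indices satisfying the hypothesis of Proposition~1, such that $\Fc=\bigoplus_{\ga\in I}\Nc^\ga$ is nonzero. Put $d=\dim{\rm supp}\,\Fc$. By Proposition~1, each of
\begin{equation}\tag{2.2.2}
\sum_{\ga\in I}(\mu_\ga)_{2d},\qquad\sum_{\ga\in I}(\mu_{n-\ga})_{2d}
\end{equation}
equals $\pm[\Fc]_d$. A nonzero effective cycle has positive degree in a projective embedding of $P$. So both classes in (2.2.2) are nonzero in $H_{2d}(P,\Q)$.

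Taking $P=\Sigma$ and $I=\{\alt_X^{\{\la^{-1}\}}\}$ or $I=\{\alt_X\}$, when these numbers are finite, gives the converses in Theorem~2. For Theorem~3, take $I=\{\alt_X\}$, $[p,p+1)$ and $(r-1,r]$. In each case $\ga-1<\alt_X$ for all $\ga\in I$, and (1.1.3) shows that $d$ is $\delta$, $\delta'$, $\delta''$ respectively.

The converses in Theorem~1 now follow from (1) and Theorem~3 with $P=\Sigma$. If $\alt_X<k+1$, then $p\le k$, so (3) and (4) fail. If $\alt_X=k+1$, then $M_y^{\{1\}}(X)^{(k+1)}\ne0$, so (4) fails. In both cases $n-r\ge n-1-k$, so (5) fails.\qed

\hd{2.3. An example for Remark 1.} Let $Y$ be the blow-up of $\PP^3$ at four smooth points of the cone over a smooth plane quartic, and let $X$ be the total transform of the cone. It is reduced and connected. Its singular locus consists of the vertex and four lines $\Gamma_i$. Near $\Gamma_i$ the divisor $X$ is principal and has normal crossings. So $\alt_X=3/4$ is attained only at the vertex, and $\delta=0$.

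The sheaf $\Fc=\bigoplus_{0<\ga\le1}\Nc^\ga$ has length $4$ at the vertex, corresponding to the spectral numbers $3/4,1,1,1$. It equals $\OO_{\Gamma_i}$ near $\Gamma_i$, and $\omega_Y$ has degree $-2$ on $\Gamma_i$. Hence the image of $M_y^\un(X)^{(2)}_0$ in $H_0(X,\Q)=\Q$ is
$$\pm\chi(\omega_Y\otimes\Fc)=\pm\bigl(4+4\chi(\OO_{\PP^1}(-2))\bigr)=0.$$
Also $M_y^\un(X)^{(p)}=0$ for $p>2$. Thus (5) with $k=0$ holds for the images in $H_{2\delta}(X,\Q)$, although $X$ does not have rational singularities. Here $\delta''=1$.

\end{document}
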